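\documentclass{elsart}

\usepackage{amssymb,amsmath}

\begin{document}
\begin{frontmatter}
\title{Stable synchronization of chaotic maps on every network \\
       at arbitrarily weak delayed coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, for a broad class of chaotic interval maps and suitable
delays, there are windows of arbitrarily weak coupling in which a
synchronized periodic orbit is locally exponentially stable on all networks
at once. The conclusion holds for almost every logistic and quartic map, and
for an explicit map with two chaotic attractors. Bistability therefore does
not prevent stable synchronization. For the fully chaotic logistic and
quartic maps such windows exist for every nonzero delay, and their total
length below a coupling $\varepsilon$ has exact order $\varepsilon^2$.
Outside a set of couplings of that size, no synchronized solution, periodic
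or not, is uniformly linearly stable on rings.
\end{abstract}
\end{frontmatter}

Transmission delays can help chaotic units to synchronize.
For logistic maps with odd delay, Atay, Jost and Wende~\cite{atay04} found
numerically an island of couplings, near $0.15<\varepsilon<0.20$, in which
even nearest-neighbor rings synchronize. Such an island was later seen in
several other topologies~\cite{ponce09}.
Stability has been treated analytically for fixed points~\cite{atay06}, for
cycles of the uncoupled map~\cite{marti03} and for Bernoulli
maps~\cite{englert11}.
Lind, Nunes and Gallas~\cite{lind06} saw no weak-coupling island when they
simulated a quartic map instead of the logistic one, and concluded that
bistability destroys synchronization.
The analytical work closest to ours is that of Dettmann~\cite{dettmann02}.
For lattices of Chebyshev maps with other, instantaneous, couplings, he found
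stable synchronized orbits through a critical point along a geometric
sequence of couplings tending to zero.

Here we prove two results. The first is that a chaotic critical orbit produces
stable synchronization on every network at arbitrarily weak delayed coupling,
however many attractors the local map has. No Chebyshev structure is needed.
The second concerns the two maps simulated in Ref.~\cite{lind06}. For every
fixed delay we give matching upper and lower bounds on the set of weak
couplings at which this happens. Stable synchronization turns out to be rare
but present for both maps, with the same scaling law.

We study the system
\begin{equation}
x_{t+1}(i)=(1-\varepsilon)f(x_t(i))
  +\varepsilon\sum_{j=1}^N W_t(i,j)\,f(x_{t-\tau}(j)),
\label{model}
\end{equation}
where $f$ is a $C^2$ map of a compact interval $I$ into itself, all states lie
in $I$, $0\le\varepsilon\le1$ and $\tau\ge1$.
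A {\it network} is any sequence of nonnegative matrices $W_t$ with unit row
sums. It may be weighted, directed and time dependent.
Synchronized solutions obey
\begin{equation}
X_{t+1}=(1-\varepsilon)f(X_t)+\varepsilon f(X_{t-\tau}).
\label{sync}
\end{equation}
We write $s_t=f'(X_t)$ and $u_t=\max_i|x_t(i)-X_t|$.

An open interval of couplings is a {\it window} for the delay $\tau$ if, for
each $\varepsilon$ in it, Eq.~(\ref{sync}) has a periodic solution such that
\[
u_t\le C\rho^t\max_{-\tau\le j\le0}u_j
\qquad\hbox{whenever}\qquad \max_{-\tau\le j\le0}u_j\le r .
\]
The constants $r,C>0$ and $\rho<1$ must be the same for all networks of all
sizes. Windows can be detected by a standard comparison argument
(cf.~Ref.~\cite{reber20}), combined with the reappearance of a periodic
solution when its period is added to the delay~\cite{yanchuk09}.

\medskip\noindent{\bf Lemma 1.} {\it Let $X$ be a solution of
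Eq.~(\ref{sync}) of period $p$. Suppose that a positive $p$-periodic sequence
$v_t$ satisfies
\begin{equation}
(1-\varepsilon)|s_t|v_t+\varepsilon|s_{t-\tau}|v_{t-\tau}<v_{t+1}
\qquad\hbox{for all }t.
\label{test}
\end{equation}
Then the couplings in $(0,1)$ close enough to $\varepsilon$ form a window for
all delays congruent to $\tau$ modulo $p$.}

\medskip\noindent{\it Proof.}
Inequality (\ref{test}) survives if $|s_t|$ is replaced by the maximum of
$|f'|$ near $X_t$. By the mean value theorem, small deviations therefore obey
\[
u_{t+1}/v_{t+1}\le\rho\max\{u_t/v_t,\;u_{t-\tau}/v_{t-\tau}\}
\]
with $\rho<1$ independent of the network. They stay small and decay
exponentially. The same estimate shows that $X$ is a hyperbolic sink of
Eq.~(\ref{sync}), so it persists, together with (\ref{test}), under small
changes of $\varepsilon$. The continued sink lies in $I$ because it attracts
the old periodic history. Finally, for $p$-periodic sequences, (\ref{sync})
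and (\ref{test}) depend only on $\tau$ modulo $p$. \hfill$\Box$\medskip

Our main examples are the logistic map $f_l(x)=a-x^2$ and the quartic map
$f_q=f_l\circ f_l$, for $-1/4\le a\le2$, on the interval
$|x|\le(1+\sqrt{1+4a})/2$. At $a=2$,
\begin{equation}
f(-2\cos\theta)=-2\cos d\theta,
\label{cheb}
\end{equation}
with $d=2$ for $f_l$ and $d=4$ for $f_q$. Both maps are then {\it exact}:
every nondegenerate subinterval is eventually mapped onto $I=[-2,2]$.
Thus the quartic map is not bistable at the parameter used for the network
simulations of Ref.~\cite{lind06}.

It also has a window that can be checked by hand. Let $y\in(-1.84,-1.83)$ be a
root of $y^3-y^2-3y+4$, so that $f_q(y)=y+2$. For
$\varepsilon=(y+2)/(y+4)\approx0.078$ and any odd $\tau$, the sequence
$0,y,0,y,\dots$ solves Eq.~(\ref{sync}). Here $s_0=0$, $|s_1|<10.2$ and
$\varepsilon<0.08$, so (\ref{test}) holds with $v_0=11$ and $v_1=1$.

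Two chaotic attractors do coexist at the band-merging value
$a_1\approx1.5437$. There $f_q(0)=-x_*$, where $x_*\approx0.839$ is the
positive fixed point of $f_l$, and the attractors are $[-x_*,x_*]$ and
$[x_*,a_1]$.

We start with a result for general maps. Let $c$ be a critical point of $f$ in
the interior of $I$, let $c_n=f^n(c)$, and let $P$ be the closure of
$\{c_1,c_2,\dots\}$. We assume the following.
\begin{itemize}
\item[(i)] For some $b>0$, the function $\psi=(f')^2/\max(|f'|,b)$ satisfies
\[
\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\ln\psi(c_j)>0 .
\]
\item[(ii)] The map $f$ is not one-to-one on $P$.
\item[(iii)] Every nondegenerate subinterval of $I$ that meets $P$ has an
iterate containing $c$ in its interior.
\end{itemize}
Condition (i) says that the critical value has a positive Lyapunov exponent
even when very small slopes are penalized a second time.

\medskip\noindent{\bf Theorem 1.} {\it Assume (i)--(iii) and let
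$\varepsilon_0>0$. Then some interval in $(0,\varepsilon_0)$ is a window for
infinitely many delays. If $f$ is also exact, every sufficiently large delay
has a window in $(0,\varepsilon_0)$.}

\medskip
The idea is that, on an orbit of period $p$, the delay $p-k$ acts as an advance
by $k$ steps. The coupling then never carries a perturbation forward in phase,
so it cannot carry it past a critical point of the orbit. The work lies in
closing the critical orbit. For this we use a transversality sum as in
Ref.~\cite{tsujii93} and a form of the hyperbolic times of
Ref.~\cite{alves00}. Transversality is not assumed: it is obtained by choosing
$k$.

\medskip\noindent{\it Proof.}
Put $D_0=1$ and $D_n=f'(c_1)\cdots f'(c_n)$. Since $\psi\le|f'|$, condition (i)
makes $|D_n|$ grow exponentially. Hence $R(x)=\sum_{j\ge0}f^j(x)/D_j$ is
continuous on $I$. The difference $R(x)-x$ depends only on $f(x)$, so by (ii)
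$R$ is not constant on $P$. We can therefore fix $k\ge1$ such that
\[
T=R(c_{k+1})-R(c_1)=\sum_{j\ge0}\frac{V_j}{D_j}\ne0,
\qquad V_j=c_{j+k+1}-c_{j+1}.
\]

Let $L=\max(1,\max|f'|)$ and $0\le\varepsilon<(2L)^{-k}$. The operator
$F\mapsto(1-\varepsilon)f+\varepsilon f\circ F^k$ preserves the set of
$2L$-Lipschitz self-maps of $I$. On that set
$\|F^k-\tilde F^k\|_\infty\le2(2L)^{k-1}\|F-\tilde F\|_\infty$, so the operator
contracts by the factor $\varepsilon(2L)^k$. Its fixed point $F_\varepsilon$
is continuous in $\varepsilon$ and satisfies, uniformly on $I$,
\[
F_\varepsilon=f+\varepsilon(f^{k+1}-f)+O(\varepsilon^2).
\]
Every orbit of $F_\varepsilon$ obeys
$X_{t+1}=(1-\varepsilon)f(X_t)+\varepsilon f(X_{t+k})$.

Suppose that $F_\varepsilon^p(c)=c$. Then $X_t=F^t_\varepsilon(c)$, extended
periodically, solves Eq.~(\ref{sync}) whenever $\tau\equiv-k$ modulo $p$.
Take $v_t=(2L)^t$ for $1\le t\le p$, extended periodically. Since $s_p=0$, we
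have $|s_t|v_t\le v_{t+1}/2$ for all $t$. Since $v_{t+1}\le2Lv_t$ for all $t$,
we also have
\[
\varepsilon|s_{t+k}|v_{t+k}\le\varepsilon L(2L)^{k-1}v_{t+1}<v_{t+1}/2 .
\]
Thus Lemma~1 applies. It remains to make $c$ periodic for arbitrarily small
$\varepsilon>0$.

The displacement $e_j=F^j_\varepsilon(c)-c_j$ satisfies $e_0=0$ and
\[
e_{j+1}=f'(c_j)e_j+\varepsilon V_j+O(\varepsilon^2+e_j^2).
\]
Let $K=1+\sum_{j\ge0}|V_j/D_j|$ and $Q_n=\sum_{j=1}^nD_{j-1}^2/|D_j|$.
Note that $Q_n\ge|D_{n-1}|/L\to\infty$.
If $l\le n$ and $|e_j|\le K\varepsilon|D_{j-1}|$ for $1\le j\le l$, then
dividing the recursion by $D_j$ and summing gives
\begin{equation}
\Big|\frac{e_{l+1}}{\varepsilon D_l}-\sum_{j=0}^l\frac{V_j}{D_j}\Big|
\le C(\varepsilon+K^2\varepsilon Q_n).
\label{disp}
\end{equation}
Fix $\eta>0$ with $CK^2\eta<\min(1/2,|T|/4)$, and take
$\varepsilon=\varepsilon_n=\eta/Q_n$. For large $n$, induction on $l$ shows
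that (\ref{disp}) holds up to $l=n$. Consequently
$|e_{n+1}|\ge\eta|T||D_n|/(2Q_n)$.

Choose $\gamma>0$ below the limit in (i). The sums
$\sum_{j=1}^n(\ln\psi(c_j)-\gamma)$ tend to infinity, so they reach a new
maximum for infinitely many $n$. For such $n$ we have
$\psi(c_j)\cdots\psi(c_n)\ge e^{\gamma(n-j+1)}$ for $1\le j\le n$.
Using $(f')^2\ge b\psi$ and $|f'|\ge\psi$, we obtain
\[
\frac{Q_n}{|D_n|}
=\sum_{j=1}^n\frac1{f'(c_j)^2\,|f'(c_{j+1})\cdots f'(c_n)|}
\le\frac1{b(e^\gamma-1)} .
\]
Hence the arc $\{F_\varepsilon^{n+1}(c):0\le\varepsilon\le\varepsilon_n\}$
contains an interval of fixed length with endpoint $c_{n+1}$. Along a
subsequence these intervals converge to an interval $J$ that meets $P$.

By (iii) there are an integer $m$ and interior points $x_\pm$ of $J$ with
$f^m(x_-)<c<f^m(x_+)$. For large $n$ in the subsequence, the arc contains both
$x_\pm$, and $F_\varepsilon^m$ is uniformly close to $f^m$ for
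$\varepsilon\le\varepsilon_n$. So $F_\varepsilon^{n+1+m}(c)-c$ changes sign on
$[0,\varepsilon_n]$. It does not vanish at $\varepsilon=0$, because (i) forbids
$c$ to be periodic for $f$. As $\varepsilon_n\to0$, the first assertion follows.

Now let $f$ be exact. Choose nondegenerate compact intervals $J'$ in the
interior of $J$ and $J''\ni c$ in the interior of $I$. Take $m$ with
$f^m(J')=f^m(J'')=I$, and fix a large $n$ in the subsequence. By the argument
just given, if the arc $\{F^t_\varepsilon(c):0\le\varepsilon\le\varepsilon_n\}$
contains $J'$ or $J''$, then the arcs at times $t+m$ and $t+m+1$ contain $J''$.
Since $m$ and $m+1$ are coprime, the arc contains $c$ at every large time $p$.
Taking $p=\tau+k$ completes the proof. \hfill$\Box$

\medskip\noindent{\bf Corollary.} {\it For Lebesgue almost every
$a\in[-1/4,2]$, both $f_l$ and $f_q$ have windows at arbitrarily weak
coupling, for suitable delays. For the bistable map $f_q$ at $a=a_1$, given
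$\varepsilon_0>0$ and either chaotic attractor, every sufficiently large delay
has a window in $(0,\varepsilon_0)$ whose orbit lies in that attractor.}

\medskip\noindent{\it Proof.}
At $a=a_1$, the restriction of $f_q$ to either attractor is unimodal, with
negative Schwarzian derivative and two full branches. Its critical point lands
on the repelling fixed point $x_*$. It is therefore conjugate to the full tent
map~\cite{demelo93}, and so it is exact. The set $P$ consists of the two
endpoints, which are noncritical and are both mapped to $x_*$. Thus
(i)--(iii) hold.

For almost every $a$, one of two cases occurs~\cite{lyubich02,avila05a,avila05b}.
In the first, $f_l$ has a hyperbolic attracting cycle, and Lemma~1 applies to
both maps at $\varepsilon=0$. In the second, $f_l$ is at most finitely
renormalizable and has an absolutely continuous invariant probability $\nu$,
supported on a union of intervals, with $\chi=\int\ln|f_l'|\,d\nu>0$.
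Moreover, the orbit of $c=0$ is equidistributed for $\nu$ and
$n^{-1}\ln|D_n|\to\chi$. We check (i)--(iii) in this case.

For $f_l$ the average in (i) tends to $2\chi-\int\ln\max(|f_l'|,b)\,d\nu$,
which is positive for small $b$. The corresponding function for $f_q$, with
threshold $b^2$, is at least $\psi\cdot(\psi\circ f_l)$. This gives (i) for
both maps.

Let $U\ni0$ be the restrictive interval of $f_l$ of largest period $q$, with
$U=I$ and $q=1$ if $f_l$ is not renormalizable. As $0$ is not preperiodic,
$f_l^q|_U$ is conjugate to a tent map with slope in
$(\sqrt2,2)$~\cite{demelo93}. Its invariant core $U_0$ is a neighborhood of $0$
inside the interior of $U$. It is covered by all large $f_l^q$-iterates of any
nondegenerate subinterval of $U$. For $f=f_l$ or $f_q$ we have
$P\subset\bigcup_{0\le j<q}f^j(U_0)$. An interval meeting $P$ thus has an
iterate meeting $U_0$, and a later iterate covering $U_0$. This is (iii).

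Finally, write $P_l$ and $P_q$ for the sets $P$ of the two maps. The set
$P_l=\{c_1\}\cup P_q\cup f_l(P_q)$ contains an interval, and hence so does
$P_q$. By (iii) and invariance, each contains a neighborhood of $0$. Both maps
are even, so (ii) follows. \hfill$\Box$\medskip

We now fix the delay and take $a=2$, as in Ref.~\cite{lind06}. On a static
network, the mode belonging to an eigenvalue $\lambda$ of $W$ evolves by
\begin{equation}
\delta_{t+1}=(1-\varepsilon)s_t\delta_t
  +\varepsilon\lambda s_{t-\tau}\delta_{t-\tau}.
\label{mode}
\end{equation}
Fix a nondegenerate closed interval $E\subset[-1,1]$. Call a solution of
Eq.~(\ref{sync}) {\it $E$-unstable} if the response $\delta_t(\lambda)$ to a
unit perturbation applied at some time satisfies
\[
\limsup_{t\to\infty}\;t^{-1}\ln\max_{\lambda\in E}|\delta_t(\lambda)|>0 .
\]
An $E$-unstable periodic solution has a Floquet multiplier outside the unit
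circle for some $\lambda\in E$. Otherwise the powers of its monodromy matrices
would grow at most polynomially, uniformly on $E$. By continuity in $\lambda$,
it is unstable on every network whose spectrum is sufficiently dense in $E$.
This includes all large nearest-neighbor rings, whose eigenvalues are
$\cos(2\pi j/N)$.

\medskip\noindent{\bf Theorem 2.} {\it Let $a=2$, let $f$ be $f_l$ or $f_q$,
put $\Lambda=d^2$, and fix any $\tau\ge1$. There is a constant $C$ with the
following properties.
\begin{itemize}
\item[(a)] For every large $p$ there is a window of length at least
$C^{-1}\varepsilon_p^2$ centered at a coupling $\varepsilon_p$, where
\[
\Lambda^p\varepsilon_p\to\kappa_*=
\frac{\pi^2\Lambda^\tau}
{\Lambda^\tau\big(2+2\cos\frac{\pi}{d^\tau}\big)
+\sum_{m=0}^{\tau-1}\Lambda^m\big(2-2\cos\frac{\pi}{d^m}\big)} .
\]
\item[(b)] For small $\varepsilon_0$, and for all
$\varepsilon\in(0,\varepsilon_0)$ outside a set of measure at most
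$C\varepsilon_0^2$, every solution of Eq.~(\ref{sync}) in $I$ is $E$-unstable.
\end{itemize}
Consequently, for small $\varepsilon_0$, the union of all windows in
$(0,\varepsilon_0)$ has measure between $C^{-1}\varepsilon_0^2$ and
$C\varepsilon_0^2$.}

\medskip
The orbits in (a) are delayed analogues of those of Ref.~\cite{dettmann02}.
We use the following consequences of Eq.~(\ref{cheb}). On $I$ we have
$|f'|\le\Lambda$, $f(\pm2)=-2$ and $f'(\mp2)=\pm\Lambda$. All critical points
are interior and nondegenerate, with critical values $\pm2$. The entire
function $\Phi(\sigma)=-2\cos\sqrt\sigma=-2+\sigma+\dots$ satisfies
$f(\Phi(\sigma))=\Phi(\Lambda\sigma)$.

Both parts rest on a description of the orbit after it passes a critical point.
Let $\mu=\Lambda-O(\varepsilon)$ be the root near $\Lambda$ of
$\mu=(1-\varepsilon)\Lambda+\varepsilon\Lambda\mu^{-\tau}$. It is analytic in
$\varepsilon$.

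\medskip\noindent{\bf Lemma 2.} {\it Fix $K$. Let $X$ solve Eq.~(\ref{sync})
for $t\ge0$, with $|X_0-c|\le K\varepsilon$ for a critical point $c$. Put
\[
A=\Lambda^{-\tau-1}\Big[\Lambda^\tau|f(c)-f(X_{-\tau})|
  +\sum_{m=0}^{\tau-1}\Lambda^m\big(2+f(X_{-m})\big)\Big].
\]
Then $X_t=\Phi(\varepsilon A\mu^t)+O(\varepsilon)$, uniformly in the history
and in all $t\ge\tau+2$ with $\varepsilon\Lambda^t\le K$.}

\medskip\noindent{\it Proof.}
We have $2-|X_1|=\varepsilon|f(c)-f(X_{-\tau})|+O(\varepsilon^2)$ and, for
$1\le t\le\tau+1$,
\[
X_{t+1}+2=\Lambda(2-|X_t|)+\varepsilon\big(2+f(X_{t-\tau})\big)+O(\varepsilon^2).
\]
Since $2+f(X_1)=O(\varepsilon)$, this gives
$X_{\tau+2}+2=\varepsilon A\Lambda^{\tau+2}+O(\varepsilon^2)$. So the error
$e_t=|X_t-\Phi(\varepsilon A\mu^t)|$ is $O(\varepsilon)$ for $2\le t\le\tau+1$
and $O(\varepsilon^2)$ for $t=\tau+2$.

Substituting $\Phi(\sigma)$, with $\sigma=\varepsilon A\mu^t$, for $X_t$ in
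Eq.~(\ref{sync}) leaves the residual
\[
\Phi(\mu\sigma)-(1-\varepsilon)\Phi(\Lambda\sigma)
-\varepsilon\Phi(\Lambda\mu^{-\tau}\sigma).
\]
As a function of $(\varepsilon,\sigma)$, this vanishes at $\varepsilon=0$. By
the choice of $\mu$ it has a double zero at $\sigma=0$. It is therefore
$O(\varepsilon\sigma^2)$, and
\[
e_{t+1}\le\Lambda e_t+\varepsilon\Lambda e_{t-\tau}
+C\varepsilon^3\Lambda^{2t},\qquad t\ge\tau+2 .
\]
Iterating, and using $t=O(|\ln\varepsilon|)$, we get
$\Lambda^{-t}e_t\le C(1+\varepsilon)^t(\varepsilon^2+\varepsilon^3\Lambda^t)
=O(\varepsilon^2)$. Hence $e_t=O(\varepsilon)$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 2(a).}
Let $\theta_m=\pi/d^{m+1}$ and $\xi_m=-2\cos\theta_m$. Then $c=\xi_0$ is
critical, $f(c)=2$ and $f(\xi_m)=\xi_{m-1}$. Let $A_*$ be the value of $A$ for
the history $X_{-m}=\xi_m$, so that $\kappa_*=\theta_0^2/A_*$.

Set $X_0=c$ and $\varepsilon=\kappa\Lambda^{-p}$. We solve the periodicity
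equations $X_{p-m}=X_{-m}$, $0\le m\le\tau$, for
$(\kappa,X_{-1},\dots,X_{-\tau})$ near $(\kappa_*,\xi_1,\dots,\xi_\tau)$.
By Lemma~2, as $p\to\infty$ they converge uniformly to
\[
\Phi(\kappa A\Lambda^{-m})=X_{-m},\qquad0\le m\le\tau .
\]
The point $(\kappa_*,\xi_1,\dots,\xi_\tau)$ solves this system. In the
coordinates $(\kappa A,X_{-1},\dots,X_{-\tau})$ the Jacobian is triangular, and
it is invertible because $\Phi'(\theta_0^2)\ne0$. By the stability of the
Brouwer degree, the periodicity equations have solutions for all large $p$,
converging to that point. This defines $\varepsilon=\varepsilon_p$ and a
$p$-periodic solution $X$. By Lemma~2, $X_{p-m}\to\xi_m$ for every fixed
$m\ge0$.

To prove stability, put $w_m=\theta_m\sin\theta_m$, so that
$|f'(\xi_m)|=w_{m-1}/w_m$, and let
\[
B=\Lambda^{-\tau-1}\sum_{m=1}^\tau\Lambda^mw_{m-1}.
\]
For $0<\theta\le\pi/2$ we have
$\theta\sin\theta<2-2\cos\theta\le2+2\cos\theta$. Comparing term by term gives
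the key inequality $B<A_*$.

Fix a small $\eta>0$. Consider any network, any coupling $\varepsilon'$ with
$|\varepsilon'-\varepsilon|\le\eta^2\varepsilon^2$, and the box of histories
\[
|x_{-m}(i)-X_{-m}|\le\eta\varepsilon w_m,\qquad0\le m\le\tau .
\]
Let $\bar s_t\le\Lambda$ be the maximum of $|f'|$ on the smallest interval
containing $X_t$ and all values reached from the box at time $t$. Then
\begin{equation}
u_{t+1}\le\bar s_tu_t+\varepsilon'\bar s_{t-\tau}u_{t-\tau}+h,
\qquad h=4|\varepsilon'-\varepsilon| .
\label{tube}
\end{equation}
Below, $o(1)$ refers to $p\to\infty$, and $C$ does not depend on $\eta$ or on
the integer $M$ introduced shortly.

Suppose that $u_{-m}\le uw_m$ for $0\le m\le\tau$. We have
$\bar s_0\le C\eta\varepsilon$ and $\bar s_{-m}=w_{m-1}/w_m+o(1)$ for
$1\le m\le\tau$. Summing (\ref{tube}) gives
\begin{equation}
\Lambda^{-t}u_t\le(B+C\eta+o(1))\,\varepsilon u+Ch
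\label{early}
\end{equation}
for $1\le t\le\tau+1$. Each later step multiplies this bound by at most
$1+\varepsilon'$ and adds $h\Lambda^{-t-1}$. Since $p\varepsilon\to0$,
(\ref{early}) holds for all $1\le t\le p$.

In particular, the whole box stays within $O(\varepsilon)$ of $X$ up to time
$p$. So $\bar s_{p-m}=w_{m-1}/w_m+o(1)$ for each fixed $m\ge1$. Fix $M>\tau$,
use (\ref{early}) at time $p-M$, and use these slopes for the remaining steps.
As $\varepsilon\Lambda^{p-M}\to\theta_M^2/A_*$, we find
\[
\frac{u_{p-m}}{w_m}\le\frac{\theta_M}{\sin\theta_M}
\Big(\frac B{A_*}+C\eta+o(1)\Big)u+\frac{Ch}\varepsilon,
\qquad0\le m\le\tau .
\]
Choose $M$ large, $\eta$ small and then $p$ large. The coefficient of $u$ is
then at most some $\rho<1$ with $\rho+4C\eta<1$. Since
$h\le4\eta^2\varepsilon^2$, after $p$ steps the box is mapped strictly inside
itself.

The difference of two solutions starting in the box obeys (\ref{tube}) with
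$h=0$. Hence $p$ steps contract the box by $\rho$ in the weighted maximum norm,
for every network. For $N=1$ this contraction has an interior fixed point,
which is a periodic solution of Eq.~(\ref{sync}) at coupling $\varepsilon'$.
That solution attracts the whole box on every network, at a uniform rate.
\hfill$\Box$\medskip

For the converse, the difficulty is that the two terms of Eq.~(\ref{mode}) can
cancel when $\lambda$ is real. We avoid this by moving $\lambda$ off the real
axis, in the spirit of Sorets and Spencer~\cite{sorets91}.

\medskip\noindent{\it Proof of Theorem 2(b).}
Take $\gamma>0$ small, and then $\varepsilon$ small depending on $\gamma$.
The symbol $o(\cdot)$ refers to this order of limits. Until $\gamma$ is fixed,
constants may depend on it only where a subscript says so.

Call $t$ a {\it passage} if $|s_t|<\gamma$. After a passage the solution
reaches a neighborhood of $-2$ within two steps. It stays there for a time that
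tends to infinity as $\gamma,\varepsilon\to0$. We may thus assume that passages
are more than $3\tau+3$ steps apart. We ignore the first $\tau+1$ steps of the
solution, and we apply the unit perturbation $\tau+1$ steps after a passage, if
there is one.

Consider a passage, relabeled as time $0$. The values $X_{-m}$,
$0\le m\le\tau$, lie within $O(|s_0|+\varepsilon)$ of one of finitely many
chains $\zeta_m$ with $\zeta_0$ critical and $f(\zeta_m)=\zeta_{m-1}$.
Indeed, no $\zeta_m$ equals $\pm2$. Hence no $\zeta_m$ with $m\ge1$ is
critical, and the inverse function theorem applies.

We first follow a perturbation with $|\lambda|\le2$. Suppose that at some time
\begin{equation}
|\delta_{t-j}|\le C|\delta_t|,\qquad1\le j\le\tau .
\label{cone}
\end{equation}
Until the next passage, induction gives $|\delta_{t+1}|\ge\gamma|\delta_t|/2$
and
\begin{equation}
\delta_{t+1}=s_t\delta_t\,(1+O_\gamma(\varepsilon)).
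\label{free}
\end{equation}
Now suppose that (\ref{free}) holds during the $\tau$ steps before the passage
at time $0$. Then Eq.~(\ref{mode}) gives
$|\delta_t|\le C(|s_0|+\varepsilon)|\delta_0|$ for $1\le t\le\tau+1$, and
\begin{equation}
\delta_{\tau+1}=s_1\cdots s_\tau\,\delta_0
\big[s_0+\varepsilon\lambda\beta+o(|s_0|+\varepsilon)\big],
\qquad
\beta=\sum_{j=0}^{\tau-1}\frac{\pm\Lambda^{j+1-\tau}}{|(f^j)'(\zeta_j)|}.
\label{pass}
\end{equation}
The $j$th term of $\beta$ comes from the delayed input at time $\tau-1-j$, and
the signs depend only on the chain.

We claim that the real number $\beta$ is not zero. Put $z(x)=4-x^2$.
Equation (\ref{cheb}) gives
\begin{equation}
\Lambda z(f(x))=f'(x)^2z(x),
\label{metric}
\end{equation}
so $\beta$ is a nonzero multiple of $\sum_j\pm d^j\sqrt{z(\zeta_j)}$.
All $\zeta_j$, and hence all these square roots, are algebraic integers.
For $d=4$ the first square root is $2$ or $\sqrt2$, so $\beta=0$ would make
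$1/2$ or $\sqrt2/4$ an algebraic integer. For $d=2$ the case $\tau=1$ is
trivial, and otherwise the first two square roots are $2$ and $\sqrt2$. Then
$\beta=0$ would make $(1\pm\sqrt2)/2$ an algebraic integer. None of these
numbers is one, which proves the claim.

For $\lambda=\mathrm i$, the bracket in (\ref{pass}) is therefore comparable in
modulus to $|s_0|+\varepsilon$. So (\ref{cone}) holds again at time $\tau+1$,
with a constant independent of $\gamma$ and of the earlier passages.
If the next passage is at time $n$, it follows that
\begin{equation}
C^{-1}e^{-C_\gamma\varepsilon n}\,\Gamma\le|\delta_n/\delta_0|
\le Ce^{C_\gamma\varepsilon n}\,\Gamma,
\qquad\Gamma=(|s_0|+\varepsilon)|s_1\cdots s_{n-1}| .
\label{twosided}
\end{equation}
The same argument proves (\ref{twosided}) for the recursion with $s_t$ replaced
by $|s_t|$ and $\lambda$ by $2$, where all signs in $\beta$ are positive. That
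recursion dominates $|\delta_t(\lambda)|$ for $|\lambda|\le2$.

Since $\delta_t(\lambda)$ is a polynomial, the two-constants
theorem~\cite{ransford95} gives
\[
|\delta_t(\mathrm i)|\le\big(\max_E|\delta_t|\big)^\omega
\big(\max_{|\lambda|=2}|\delta_t|\big)^{1-\omega}.
\]
Here $\omega\in(0,1)$ is the harmonic measure of $E$, seen from $\mathrm i$, in
the disc $|\lambda|<2$ slit along $E$. At passage times, $\max_E|\delta_t|$ is
thus at least a positive constant times the product of the {\it gains}
\[
G=C^{-1}e^{-C_\gamma\varepsilon n}\,\Gamma
\]
of the earlier passages, with new constants $C$ and $C_\gamma$.

We next bound the gains from below. For $z_t=z(X_t)$, Eqs.~(\ref{sync}) and
(\ref{metric}) give
\[
z_{t+1}=\frac{(1-\varepsilon)s_t^2z_t+\varepsilon s_{t-\tau}^2z_{t-\tau}}\Lambda
+\varepsilon(1-\varepsilon)\big(f(X_t)-f(X_{t-\tau})\big)^2 .
\]
If none of $t-\tau,\dots,t$ is a passage, this identity shows that
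$z_{t-\tau}\le C_\gamma z_t$. Since $0\le f(x)+2\le\Lambda z(x)$, it then yields
\begin{equation}
z_{t+1}=\Lambda^{-1}s_t^2z_t\,(1+O_\gamma(\varepsilon)).
\label{zrec}
\end{equation}
We multiply (\ref{zrec}) over $\tau+1\le t<n$ and use
$z_{\tau+1}\le C(s_0^2+\varepsilon)$ and $z_n\ge C^{-1}$. The result is
\begin{equation}
d^{2n}\ge|s_1\cdots s_{n-1}|\ge
\frac{C^{-1}e^{-C_\gamma\varepsilon n}\,d^n}{\sqrt{s_0^2+\varepsilon}} .
\label{recover}
\end{equation}
As $|s_0|+\varepsilon\ge\sqrt{\varepsilon(s_0^2+\varepsilon)}$, we always have
\begin{equation}
G\ge C^{-1}\sqrt\varepsilon\,(3/2)^n,
\label{long}
\end{equation}
which is as large as we wish when $n>\varepsilon^{-1/2}$.
When $n\le\varepsilon^{-1/2}$, the exponential factors are close to $1$.
Then (\ref{recover}) gives $\Lambda^n(s_0^2+\varepsilon)\ge C^{-1}$ and
\[
G\ge\frac1{C_1}\max\Big\{\sqrt{\varepsilon\Lambda^n},\;
\frac{|s_0|+\varepsilon}{s_0^2+\varepsilon}\Big\},
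\]
with $C_1\ge1$ independent of $\gamma$. The last fraction is at least $1$, and
it is at least $(\gamma+1/K)^{-1}$ if $|s_0|\ge K\varepsilon$.

We now fix $\gamma$ small and $K$ large in terms of $C_1$. Every passage has
$G\ge1/C_1$. Moreover $G\ge2C_1$ unless
\[
|s_0|\le K\varepsilon\qquad\hbox{and}\qquad\varepsilon\Lambda^n\le K,
\]
in which case we call the passage {\it resonant}.

Suppose that there are infinitely many passages and no two consecutive ones are
resonant. The product of two consecutive gains, with gaps $n$ and $n'$, is then
at least $2$. By (\ref{long}) it is also at least
$C^{-2}\varepsilon(3/2)^{n+n'}$. It therefore exceeds $e^{g(n+n')}$ for some
$g=g(\varepsilon)>0$, and the solution is $E$-unstable.

If there are only finitely many passages, (\ref{free}) and (\ref{zrec}) hold
for all large $t$, for a perturbation applied late enough. Either $z_t$
eventually vanishes, and then $|s_t|=\Lambda$, or $z_t$ stays bounded away from
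zero, because (\ref{zrec}) makes it increase when it is small. In the second
case (\ref{zrec}) shows that the product of the slopes grows at a rate
$\ln d+O(\varepsilon)$. In both cases the solution is $E$-unstable.

It remains to measure the couplings that allow two consecutive resonant
passages, at times $0$ and $n$. For these,
$C^{-1}\le\varepsilon\Lambda^n\le K$, and both $X_0$ and $X_n$ lie within
$O(\varepsilon)$ of critical points. The number $A$ of Lemma~2 is within
$O(\varepsilon)$ of its value on one of the chains. These finitely many values
are positive, because $f(\zeta_\tau)\ne\pm2$.

By Lemma~2, $\Phi(\varepsilon A\mu^n)$ is within $O(\varepsilon)$ of a critical
point of $f$. On a bounded range, $\Phi$ takes each value in $(-2,2)$ finitely
often and with nonzero derivative. So $\varepsilon\mu^n$ lies within
$O(\Lambda^{-n})$ of a finite set that does not depend on $n$.
On $0<\varepsilon\le K\Lambda^{-n}$, the derivative of
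$\varepsilon\mu(\varepsilon)^n$ is $\Lambda^n(1+O(n\varepsilon))$.
For each $n$, the coupling is thus confined to a bounded number of intervals of
length $O(\Lambda^{-2n})$. Only those $n$ with $\Lambda^{-n}\le C\varepsilon_0$
contribute to $(0,\varepsilon_0)$, and the total length is
$O(\varepsilon_0^2)$. This proves (b).

The periodic solution of a window is linearly stable on all rings, so it is not
$E$-unstable. Hence (b) gives the upper bound in the last assertion of the
theorem. The lower bound follows from (a), since
$\varepsilon_{p+1}/\varepsilon_p\to1/\Lambda$. \hfill$\Box$\medskip

In conclusion, arbitrarily weak delayed coupling can create a synchronized
orbit that is stable on every network, whether the local map has one chaotic
attractor or two. For the maps of Ref.~\cite{lind06} and any fixed delay, the
fraction of couplings below $\varepsilon$ that lie in windows is of order
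$\varepsilon$, so a coarse scan can easily miss them. What distinguishes the two
maps in Theorem~2 is the expansion rate: the windows constructed there are
spaced by a factor $4$ for the logistic map and by a factor $16$ for the quartic
map. These results concern local stability, with a basin radius independent of
the network. They do not determine how often random initial conditions reach
the synchronized orbit.

\end{document}
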